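\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\U}{\mathfrak U}
\newcommand{\M}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Multiplicities and residual currents]{Multiplicities and residual currents, and modifications without dimension conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

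\begin{abstract}
We express the mixed Lelong number of arbitrary plurisubharmonic weights with an isolated singularity, on an arbitrary desingularization, as an intersection number plus the contributions of positive residual currents. This removes both the dimension conditions and the restriction to analytic singularities from a formula of Deng, Li, Liu and Zhou. We bound the residual term from below in the nef case, and we answer their questions on the invertibility of the maximal ideal and on the sign of the intersection number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introductions}

This paper is motivated by the problem of reading off the multiplicity of a singularity from a given desingularization.

Let $(Y,y)\subset(\C^N,0)$ be a reduced and irreducible germ of dimension $n\geq2$, with maximal ideal $\M$. Let $\pi:X\to Y$ be a \textbf{desingularization}, that is, a proper modification with $X$ smooth, and put $E=\pi^{-1}(y)$. If $\U$ is an $\M$-primary ideal and $\U\OO_X=\OO_X(-D)$ is invertible, a theorem of Ramanujam \cite{Ram} gives $e(\U)=(-1)^{n-1}D^n$. Many natural desingularizations, such as the Grauert blow-down of a negative line bundle, need not make $\M$ invertible. Deng, Li, Liu and Zhou \cite{DLLZ} used pluripotential theory to look for the missing term. We begin with the notions needed to state their result.

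\begin{defn}
A \textbf{weight} on $(Y,y)$ is the restriction to $Y$ of a plurisubharmonic (psh) germ on $(\C^N,0)$, this restriction being locally bounded on $Y\setminus\{y\}$. The \textbf{generalized Lelong number} $\nu(u_1,\dots,u_n)$ of $n$ weights is the mass at $y$ of the measure $[Y]\wedge dd^cu_1\wedge\dots\wedge dd^cu_n$ (see \cite[Chap.~III]{Dem}). Here $dd^c=\frac{i}{\pi}\partial\bar\partial$.
\end{defn}

To an $\M$-primary ideal $\U_j$ generated by a tuple $g_j$ we attach the weight $\log|g_j|$. By \cite[Theorem 1.1]{DLLZ}, the mixed Hilbert-Samuel multiplicity is
\begin{equation}\label{eq:e}
e(\U_1;\dots;\U_n)=\nu(\log|g_1|,\dots,\log|g_n|).
\end{equation}
Given weights $u_1,\dots,u_n$, we use the following notations:
\begin{itemize}
\item $dd^c\pi^*u_j=[D_j]+T_j$, where $D_j$ is an effective real divisor supported in $E$, and $T_j$ is a closed positive current with no mass on $E$;
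\item $\psi_j=\sum_i m_{ij}\log|s_i|$, where $D_j=\sum_im_{ij}E_i$ and $s_i$ is the canonical section of $\OO_X(E_i)$, measured in a smooth metric;
\item $\theta_j=dd^c\psi_j-[D_j]$, a smooth form in $c_1(-D_j)$, and $\varphi_j=\pi^*u_j-\psi_j$, so that $T_j=\theta_j+dd^c\varphi_j$;
\item $A_j\subset E$ is the set of points near which $\varphi_j$ is unbounded.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.3]{DLLZ}}]\label{thm:old}
Let $u_j=\log|g_j|$ as above. Suppose that $E$ is a hypersurface, that $\pi$ is biholomorphic outside $E$, and that
\begin{equation}\label{eq:dim}
\operatorname{codim}(A_{j_1}\cap\dots\cap A_{j_m})\geq m\quad\text{whenever } j_1<\dots<j_m.
\end{equation}
Then $e(\U_1;\dots;\U_n)=(-1)^{n-1}D_1\cdots D_n+\int_ET_1\wedge\dots\wedge T_n$.
\end{thm}

The dimension conditions \eqref{eq:dim} are restrictive. For a single ideal $\U$ they say that $\U\OO_X$ is invertible outside a finite set. Our first aim is a formula that holds for all weights and all desingularizations.

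The product $T_1\wedge\dots\wedge T_n$ is then no longer defined, and we replace it as follows. Let $R_0=1$, and let $R_k$ be the extension by zero of the Bedford-Taylor product $T_1\wedge\dots\wedge T_k$ from $X\setminus E$ to $X$. We will show that $R_k$ is a closed positive current, and that the currents
$$(\theta_k+dd^c\max\{\varphi_k,-t\})\wedge R_{k-1}$$
have locally bounded mass as $t\to+\infty$. Take any weak cluster value of this family. Its part carried by $E$ is denoted by $S_k$ and called a \textbf{residual current}. We write
$$S_k\cdot(-D_{k+1})\cdots(-D_n)=\int_XS_k\wedge\theta_{k+1}\wedge\dots\wedge\theta_n,$$
which for $k=n$ is the mass of $S_n$.

\begin{thm}\label{thm:main}
For arbitrary weights $u_1,\dots,u_n$ and an arbitrary desingularization $\pi$, each $S_k$ is a closed positive $(k,k)$-current supported in $A_k\cap(A_1\cup\dots\cup A_{k-1})$, and
\begin{equation}\label{eq:main}
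\nu(u_1,\dots,u_n)=(-1)^{n-1}D_1\cdots D_n+\sum_{k=2}^nS_k\cdot(-D_{k+1})\cdots(-D_n).
\end{equation}
Each term is independent of the metrics and of the cluster values chosen. Under the hypotheses of Theorem \ref{thm:old}, the sum over $k$ equals $\int_ET_1\wedge\dots\wedge T_n$.
\end{thm}

\begin{rem}We compare Theorem \ref{thm:main} with earlier work.
\begin{itemize}
\item The currents $S_k$ are modelled on those of Andersson and Wulcan \cite{AW}. Mass formulas of the same shape on compact K\"ahler manifolds are proved in \cite{ABW,LSW} for analytic singularities, and in \cite{AWW} for finite non-pluripolar energy. In these cases $\varphi_k$ is integrable against $R_{k-1}$. We need no such condition. It already fails for $-(-\log|z|)^{1/2}$ on the blow-up of $0\in\C^n$.
\item The general case does not follow from that of ideals by Demailly's approximation, since residual masses are not determined by valuations \cite{Li}. For the weight of Li and Xia \cite{LX}, which has mass $1$ and Lelong number $0$, all $D_j$ vanish on the blow-up of the origin, and the whole mass is carried by $S_n$.
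\item The singularity of $Y$ need not be isolated, $E$ need not be a hypersurface, and $X$ need not be K\"ahler.
\end{itemize}
\end{rem}

For ideals, $S_k$ can be replaced by an explicit effective cycle $V_k$, given in \eqref{eq:cycle}. In this case \eqref{eq:main} is a local, mixed form of the residual intersection constructions of Fulton \cite[Chap.~9]{Ful} and St\"uckrad and Vogel \cite{SV}. It gives an equality for the multiplicity of a Grauert blow-down in every dimension, where \cite[Theorem 1.7]{DLLZ} gives upper and lower bounds.

\begin{cor}\label{cor:cone}
Let $L$ be an ample line bundle on a compact complex manifold $M$ of dimension $n-1$, and let $(Z,z_0)$ be the normal Grauert blow-down of $L^*$. Let $k_0$ be the least positive integer with $H^0(M,L^{k_0})\neq0$. Then
$$\mult(Z,z_0)=k_0^n\int_Mc_1(L)^{n-1}+\sum_{k=2}^nk_0^{n-k}\int_{V_k}c_1(L)^{n-k},$$
where the effective $(n-k)$-cycles $V_k$ of \eqref{eq:cycle} lie in the base locus of $L^{k_0}$.
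\end{cor}

We turn to inequalities. In \cite[Theorem 1.5]{DLLZ} it is shown that $e(\U_1;\dots;\U_n)\geq(-1)^{n-1}D_1\cdots D_n\geq0$ when $E$ is irreducible and $\OO_X(-E)$ is semi-positive near $E$. Call $-D$ \textbf{nef} if $D\cdot C\leq0$ for every compact curve $C\subset E$, and write $\nu_x$ for the ordinary Lelong number at $x\in X$.

\begin{thm}\label{thm:ineq}
Let $u_1,\dots,u_n$ be arbitrary weights.
\begin{itemize}
\item[(1)] If $-D_3,\dots,-D_n$ are nef, then $\nu(u_1,\dots,u_n)\geq(-1)^{n-1}D_1\cdots D_n\geq0$.
\item[(2)] There is a constant $c>0$, depending only on $\pi$, such that if all $-D_j$ are nef, then
$$\nu(u_1,\dots,u_n)\geq(-1)^{n-1}D_1\cdots D_n+c\,\sup_{x\in E}\prod_{j=1}^n\nu_x(T_j).$$
\end{itemize}
\end{thm}

The second part rests on a quantitative form of Demailly's comparison theorem.

\begin{thm}\label{thm:comp}
There is a constant $c>0$, depending only on $\pi$, such that for all weights with $u_j\leq u_j'+O(1)$ and all $x\in E$,
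$$\nu(u_1,\dots,u_n)-\nu(u_1',\dots,u_n')\geq c\prod_{j=1}^n\big(\nu_x(\pi^*u_j)-\nu_x(\pi^*u'_j)\big).$$
If $Y=\C^n$ and $\pi$ is the identity, the best constant is $c=1$.
\end{thm}

On compact K\"ahler manifolds, the loss of non-pluripolar mass has been bounded below by Lelong numbers in work of Vu \cite{Vu} and Xia \cite{Xia}, among others. Our proof is local. Its perturbation argument is in the spirit of Xing's comparison principle \cite{Xing} and of the proof of Rees's theorem for filtrations in \cite{BLQ}.

Problems 1.2 and 4.1 of \cite{DLLZ} ask the following. Suppose that $Y$ is normal, that $E$ is an irreducible hypersurface outside which $\pi$ is biholomorphic, and that $\M\OO_X$ vanishes to order $k$ along $E$. Is $\M\OO_X$ invertible exactly when $\mult(Y,y)=(-1)^{n-1}(kE)^n$? The answer is no, and the missing condition is nefness.

\begin{cor}\label{cor:inv}
Let $\U$ be an $\M$-primary ideal, with divisor $D$ on $X$. Then $\U\OO_X$ is invertible if and only if $-D$ is nef and $e(\U)=(-1)^{n-1}D^n$. If $n=2$, then $-D$ is always nef.
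\end{cor}

For surfaces this circle of ideas goes back to Wagreich \cite{Wag}. For projective $\pi$ the corollary is closely related to Cutkosky's Rees theorem for divisorial filtrations \cite{Cut}.

\begin{thm}\label{thm:counter}
The normal isolated singularity
$$Z=\{a^2=b^2(b+zw)+z^7+w^7\}\subset(\C^4,0)$$
has a desingularization $\pi:X\to Z$, biholomorphic outside the irreducible hypersurface $E=\pi^{-1}(0)$, such that $\M\OO_X$ vanishes to order $1$ along $E$ and $\mult(Z,0)=E^3=2$, but $\M\OO_X$ is not invertible.
\end{thm}

Finally, \cite[Remark 1.1]{DLLZ} asks whether $(-1)^{n-1}D_1\cdots D_n$ is positive in general. For a single ideal, this is so precisely in dimensions at most three.

\begin{thm}\label{thm:sign}
Consider desingularizations that are biholomorphic outside a hypersurface $E=\pi^{-1}(y)$, and let $D$ be the divisor of an $\M$-primary ideal $\U$.
\begin{itemize}
\item[(1)] If $n\leq3$, then $(-1)^{n-1}D^n>0$.
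\item[(2)] Let $d\in\{1,2\}$, $n\geq d+2$, $q\geq2$ and $\U=(z_1^q,\dots,z_{d+1}^q,z_{d+2},\dots,z_n)\subset\OO_{\C^n,0}$, so that $e(\U)=q^{d+1}$. For every $m\geq1$ there is such a desingularization of $(\C^n,0)$ with
$$(-1)^{n-1}D^n=\begin{cases}4+m,&d=1,\\ 8-m,&d=2.\end{cases}$$
\end{itemize}
\end{thm}

\begin{rem}
The case $d=1$ shows that in every dimension $n\geq3$ the sum in \eqref{eq:main} takes all integer values. In particular, nefness cannot be dropped from Theorem \ref{thm:ineq}. The case $d=2$ shows that the intersection number is unbounded below for $n\geq4$. These examples do not satisfy \eqref{eq:dim}. We do not decide the sign for distinct ideals satisfying \eqref{eq:dim} when $n\geq3$.
\end{rem}

In \S\ref{sec:res} we prove Theorem \ref{thm:main} and Corollary \ref{cor:cone}. Theorems \ref{thm:ineq} and \ref{thm:comp} and Corollary \ref{cor:inv} are proved in \S\ref{sec:comp}, and Theorems \ref{thm:counter} and \ref{thm:sign} in \S\ref{sec:ex}.

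\section{Generalized Lelong numbers, intersection numbers and residual currents}\label{sec:res}

This section constructs the residual currents and proves Theorem \ref{thm:main}. We shrink $Y$ around $y$ whenever necessary.

A \textbf{weight on $X$} is a psh function near $E$ that is locally bounded outside $E$. The notations $D_j,T_j,R_k,\dots$ make sense for such functions, and we prove Theorems \ref{thm:main}, \ref{thm:ineq} and \ref{thm:comp} in this generality. A \textbf{cut-off} is a smooth compactly supported function $\chi:X\to[0,1]$ equal to $1$ near $E$. For a tuple $v=(v_1,\dots,v_n)$ of weights on $X$, put $v_j^t=\max\{v_j,-t\}$ and
\begin{equation}\label{eq:I}
I_\chi(v):=\int_Xv_1\,dd^c\chi\wedge\bigwedge_{j=2}^ndd^cv_j=\int_X\chi\bigwedge_{j=1}^ndd^cv_j^t\qquad(t\gg0).
\end{equation}
This number is multilinear in $v$ and depends only on the $v_j$ near $\supp d\chi$. By the second expression,
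\begin{equation}\label{eq:nu}
\nu(v):=I_\chi(v)-\int_{X\setminus E}\chi\bigwedge_{j=1}^ndd^cv_j
\end{equation}
is nonnegative. By Stokes' formula it is independent of $\chi$, so $\nu(v)=\inf_\chi I_\chi(v)$. The projection formula for bounded psh functions shows that $\nu(v)$ is unchanged under further modifications. With $\chi$ pulled back from $\C^N$, it also shows that $\nu(\pi^*u_1,\dots,\pi^*u_n)=\nu(u_1,\dots,u_n)$.

By Hironaka's Chow lemma \cite{Hir} and resolution of singularities, there is a modification $\mu:X'\to X$ with $X'$ smooth and $\pi\circ\mu$ projective. Fix a Hermitian line bundle $\mathcal H$ on $X'$ whose Chern form $\omega'$ is K\"ahler, and put $E'=\mu^{-1}(E)$.

\begin{lem}\label{lem:nef}
Let $D$ be a real divisor supported in $E$ with $-D$ nef, and let $\theta$ be a smooth Chern form of $-D$. For every $\varepsilon>0$ there is a smooth function $f$ near $E'$ with $\mu^*\theta+\varepsilon\omega'+dd^cf>0$.
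\end{lem}

\begin{proof}
By Kleiman's theorem \cite[\S1.4]{Laz}, the class $-\mu^*D+\varepsilon\mathcal H$ is ample on $E'$. Since ampleness is open, this class is a positive combination of line bundles on $X'$ that are ample on $E'$. A line bundle that is ample on the fibre $E'$ is relatively ample over a neighbourhood of $y$ \cite[\S1]{Nak}. It therefore has a metric of positive curvature near $E'$.
\end{proof}

For $1\leq k\leq n$, the integral $\int_{X'}\mu^*\chi\,\bigwedge_{j\leq k}dd^c\mu^*v_j^t\wedge\omega'^{\,n-k}$ is independent of $t\gg0$, by Stokes' formula. Hence $\bigwedge_{j\leq k}dd^c\mu^*v_j$, defined on $X'\setminus E'$, has finite mass near $E'$. Its extension by zero $R_k'$ is closed by the Skoda-El Mir theorem \cite[Chap.~III, Theorem 2.3]{Dem}. So $R_k=\mu_*R_k'$ is a closed positive current.

The next lemma is the key point. The current $Q_t$ below need not be positive, but its negative part is controlled by $R$, which has no mass on $E$.

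\begin{lem}\label{lem:key}
Let $1\leq k\leq n$ and $R=R_{k-1}$. Let $\theta$ be a smooth closed real $(1,1)$-form, and let $\varphi$ be a $\theta$-psh function that is locally bounded outside $E$. Then $Q_t=(\theta+dd^c\max\{\varphi,-t\})\wedge R$ has locally bounded mass as $t\to+\infty$. If $Q$ is a weak cluster value and $S=\one_EQ$, then:
\begin{itemize}
\item[(1)] $S$ is closed and positive;
\item[(2)] $S\cdot(-G_1)\cdots(-G_{n-k})\geq0$ for all real divisors $G_i$ supported in $E$ with $-G_i$ nef;
\item[(3)] for every cut-off $\chi$ and every smooth closed $(n-k,n-k)$-form $\alpha$,
$$\int_XS\wedge\alpha+\int_{X\setminus E}\chi\,(\theta+dd^c\varphi)\wedge R\wedge\alpha=\int_X(\chi\theta+\varphi\,dd^c\chi)\wedge R\wedge\alpha.$$
\end{itemize}
\end{lem}

\begin{proof}
Define $Q_t'$ on $X'$ in the same way, from $\mu^*\theta$, $\mu^*\varphi$ and $R'=R'_{k-1}$. Then $\mu_*Q_t'=Q_t$. Choose $C>0$ with $\pm\mu^*\theta\leq C\omega'$. The function $\max\{\mu^*\varphi,-t\}$ is $C\omega'$-psh, so
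\begin{equation}\label{eq:lower}
Q_t'+2C\omega'\wedge R'\geq0.
\end{equation}
By Stokes' formula, the integral of this current against $\mu^*\chi\,\omega'^{\,n-k}$ is independent of $t\gg0$. This bounds the masses of $Q_t'$ and $Q_t$.

Passing to a subsequence, we may assume that $Q_t'\to Q'$ with $\mu_*Q'=Q$. Then $S=\mu_*S'$, where $S'=\one_{E'}Q'$. Since $\one_{E'}R'=0$, \eqref{eq:lower} gives
$$S'=\one_{E'}(Q'+2C\omega'\wedge R')\geq0.$$
On each relatively compact open subset of $X'\setminus E'$ we have $Q_t'=\mu^*(\theta+dd^c\varphi)\wedge R'$ for large $t$. Thus $Q'-S'$ is the extension by zero of a closed positive current of locally finite mass, and it is closed by the Skoda-El Mir theorem. As $Q'$ is closed, so is $S'$. This proves (1).

Let $\gamma_i$ be a Chern form of $-G_i$. The current $S'$ is closed, positive and supported in the compact set $E'$. Lemma \ref{lem:nef} therefore gives $\int S'\wedge\bigwedge_i(\mu^*\gamma_i+\varepsilon\omega')\geq0$. Letting $\varepsilon\to0$ proves (2).

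For large $t$, the integral $\int\chi\,Q_t\wedge\alpha$ equals the right hand side of (3). Its limit along the chosen sequence is the left hand side.
\end{proof}

\begin{thm}[=Theorem \ref{thm:main}]
For weights $v_1,\dots,v_n$ on $X$, the currents $S_k$ are closed, positive and supported in $A_k\cap(A_1\cup\dots\cup A_{k-1})$, and
$$\nu(v)=(-1)^{n-1}D_1\cdots D_n+\sum_{k=2}^nS_k\cdot(-D_{k+1})\cdots(-D_n).$$
The terms do not depend on the choices made. Under the hypotheses of Theorem \ref{thm:old}, the sum over $k$ is $\int_ET_1\wedge\dots\wedge T_n$.
\end{thm}

\begin{proof}
Closedness and positivity are given by Lemma \ref{lem:key}(1). By Lemma \ref{lem:key}(3), the number $\int S_k\wedge\alpha$ does not depend on the cluster value. It is also unchanged when $(\theta_k,\varphi_k)$ is replaced by $(\theta_k+dd^cf,\varphi_k-f)$ with $f$ smooth. This proves the independence.

\emph{Step 1. The supports.} We use the following local fact: if a closed positive current $R$ has no mass on $E$ and $u$ is bounded and psh, then $dd^cu\wedge R$ has no mass on $E$. To see it, choose a convex increasing function $\kappa$ with $\kappa(-\infty)=-\infty$, growing so slowly that $\kappa(\log|\pi|)$ is locally integrable against $R$. By the Chern-Levine-Nirenberg inequality for an $R$-integrable psh function \cite[Chap.~3]{GZ}, it is also locally integrable against $dd^cu\wedge R$. Since it equals $-\infty$ on $E$, the fact follows.

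Near a point outside $A_k$, the cluster value defining $S_k$ is $T_k\wedge R_{k-1}$, where $T_k$ has bounded potential. So $S_k=0$ there. Near a point outside $A_1\cup\dots\cup A_{k-1}$, the fact gives $R_{k-1}=T_1\wedge\dots\wedge T_{k-1}$. The cluster value is then the classical product $T_1\wedge\dots\wedge T_k$. It has at most one unbounded potential and does not depend on the order of the factors \cite[Chap.~III, \S4]{Dem}. Applying the fact $k-1$ times, starting from $T_k$, we again get $S_k=0$. In particular $S_1=0$.

\emph{Step 2. The formula.} Fix a cut-off $\chi$, and put
$$\Theta_k=\theta_{k+1}\wedge\dots\wedge\theta_n,\qquad B_k=\int_X\varphi_k\,dd^c\chi\wedge R_{k-1}\wedge\Theta_k,$$
with $\Theta_n=1$. Lemma \ref{lem:key}(3) reads
$$\int S_k\wedge\Theta_k+\int\chi R_k\wedge\Theta_k=\int\chi R_{k-1}\wedge\Theta_{k-1}+B_k.$$
Summing over $k=1,\dots,n$, we obtain
\begin{equation}\label{eq:tel1}
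\sum_{k=2}^n\int S_k\wedge\Theta_k+\int\chi R_n=\int\chi\Theta_0+\sum_{k=1}^nB_k.
\end{equation}

Let $\eta$ be a cut-off supported in the interior of $\{\chi=1\}$. The functions $\tilde\psi_j=(1-\eta)\psi_j$ are smooth, vanish near $E$, and agree with $\psi_j$ near $\supp d\chi$. Put $\tilde\theta_j=dd^c\tilde\psi_j$. We integrate the identity
$$\bigwedge_jdd^cv_j^t-\bigwedge_j\tilde\theta_j=\sum_{k=1}^ndd^c(v_k^t-\tilde\psi_k)\wedge\bigwedge_{j<k}dd^cv_j^t\wedge\bigwedge_{j>k}\tilde\theta_j$$
against $\chi$ and move the first $dd^c$ onto $\chi$. For $t\gg0$ this gives
\begin{equation}\label{eq:tel2}
I_\chi(v)=\int\chi\,\tilde\theta_1\wedge\dots\wedge\tilde\theta_n+\sum_{k=1}^nB_k.
\end{equation}
The smooth closed form $\tilde\theta_k-\theta_k=[D_k]-dd^c(\eta\psi_k)$ is supported in $\supp\eta$. Hence, for every smooth closed $(n-1,n-1)$-form $\alpha$,
\begin{equation}\label{eq:dual}
\int\chi\,(\tilde\theta_k-\theta_k)\wedge\alpha=\int_{D_k}\alpha.
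\end{equation}
Since $\tilde\theta_1$ vanishes near $E$, it follows that
$$\int\chi\,(\tilde\theta_1\wedge\dots\wedge\tilde\theta_n-\Theta_0)=\sum_{k=1}^n\int_{D_k}\bigwedge_{j<k}\tilde\theta_j\wedge\Theta_k=\int_{D_1}\Theta_1=(-1)^{n-1}D_1\cdots D_n.$$
Subtracting \eqref{eq:tel1} from \eqref{eq:tel2} and using \eqref{eq:nu}, we get the formula.

\emph{Step 3. Comparison with Theorem \ref{thm:old}.} Under \eqref{eq:dim}, the products $P_k=T_1\wedge\dots\wedge T_k$ are defined on $X$ by $P_k=\theta_k\wedge P_{k-1}+dd^c(\varphi_kP_{k-1})$ \cite[Chap.~III, \S4]{Dem}. They agree with $R_k$ outside $E$. Therefore $\int\chi P_k\wedge\Theta_k=\int\chi P_{k-1}\wedge\Theta_{k-1}+B_k$, and the right hand side of \eqref{eq:tel1} equals $\int\chi P_n$. So $\sum_k\int S_k\wedge\Theta_k=\int_EP_n$.
\end{proof}

Suppose now that the weights come from ideals $\U_j$. Choose $\mu$ so that all $\U_j\OO_{X'}$ are invertible, and write $\U_j\OO_{X'}=\OO_{X'}(-\mu^*D_j-F_j)$. Here $F_j$ is effective and $\mu(F_j)\subset A_j$. The generators $g_j$ define a morphism from $X'$ to a projective space. If $\beta_j$ is the pull-back of the Fubini-Study form, then $\mu^*T_j=[F_j]+\beta_j$ and $R'_{k-1}=\beta_1\wedge\dots\wedge\beta_{k-1}$. Consequently
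$$S_k=\mu_*([F_k]\wedge\beta_1\wedge\dots\wedge\beta_{k-1}).$$
Let $H_j$ be the pull-back of a general hyperplane under the $j$-th morphism. Then
\begin{equation}\label{eq:cycle}
V_k:=\mu_*(F_k\cdot H_1\cdots H_{k-1})
\end{equation}
is an effective $(n-k)$-cycle in $A_k$, and it has the same integrals against closed forms as $S_k$.

\begin{proof}[Proof of Corollary \ref{cor:cone}]
Take $X=L^*$, $E=M$ and $\U_j=\M$. By \cite[Proposition 4.1]{DLLZ} and its proof, $D_j=k_0M$ and $A_j$ is the base locus of $L^{k_0}$. Since $\OO_X(-M)|_M=L$, the result follows from \eqref{eq:e}, \eqref{eq:main} and \eqref{eq:cycle}.
\end{proof}

\section{Comparison of generalized Lelong numbers and invertibility of ideals}\label{sec:comp}

In this section we prove Theorem \ref{thm:comp}, and then deduce Theorem \ref{thm:ineq} and Corollary \ref{cor:inv}. We start from Demailly's comparison theorem \cite[Chap.~III, \S7]{Dem}, whose short proof we recall in our setting.

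\begin{lem}\label{lem:mono}
If $v_j\leq w_j+O(1)$ are weights on $X$, then $\nu(v)\geq\nu(w)$.
\end{lem}

\begin{proof}
Put $v_j'=v_j+\varepsilon\log|\pi|$ with $\varepsilon>0$. The weight $\max\{v_j',w_j-t\}$ equals $w_j-t$ near $E$. For large $t$ it equals $v_j'$ near $\supp d\chi$. Hence $\nu(w)\leq I_\chi(v')$. Let $\varepsilon\to0$ and take the infimum over $\chi$.
\end{proof}

We write $\nu_F$ for the generic Lelong number along a prime divisor $F$.

\begin{prop}\label{prop:div}
Let $v_j\leq w_j+O(1)$ be weights on $X$, and let $F\subset E$ be a prime divisor. Let $g$ be psh near $E$. Suppose that $dd^cg=b[F]+\beta$ near a dense Zariski open set $F^\circ\subset F$, with $b>0$ and $\beta$ smooth. Then
$$\nu(v)-\nu(w)\geq b^{1-n}\Big(\int_{F^\circ}\beta^{n-1}\Big)\prod_{j=1}^n\big(\nu_F(v_j)-\nu_F(w_j)\big).$$
\end{prop}

\begin{proof}
Put $a_j=\nu_F(v_j)-\nu_F(w_j)\geq0$. By Lemma \ref{lem:mono} we may assume that all $a_j$ are positive. Fix $0<c_j<a_j/b$. Let $\rho$ be a smooth convex function on $\mathbb R$ with $\rho(s)=0$ for $s\leq-1$ and $\rho(s)=s$ for $s\geq1$. Put $g_t=\rho(g+t)-t$, a bounded psh function with $g_t\geq g$. Consider the weights
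$$p_j=\max\{v_j,w_j+c_jg\},\qquad p_{j,t}=\max\{v_j,w_j+c_jg_t\},$$
and the set
$$G=\{z\in X\setminus E: w_j(z)+c_jg(z)>v_j(z)\text{ for all }j\}.$$

Fix a cut-off $\chi$. Where $g_t\neq g$, both functions are at most $1-t$. So for large $t$ we have $p_{j,t}=p_j$ near $\supp d\chi$. Moreover $p_{j,t}=w_j+O(1)$, and hence $\nu(p_{1,t},\dots,p_{n,t})=\nu(w)$ by Lemma \ref{lem:mono}. On the plurifine open set $G$ we have $p_{j,t}=w_j+c_jg_t$. By \eqref{eq:nu} and the plurifine locality of Bedford-Taylor products \cite{BT},
\begin{equation}\label{eq:gain}
I_\chi(p)=\nu(w)+\int_{X\setminus E}\chi\bigwedge_jdd^cp_{j,t}\geq\nu(w)+c_1\cdots c_n\int_G\chi\,(dd^cg_t)^n.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\liminf_{t\to\infty}\int_G\chi\,(dd^cg_t)^n\geq b\int_{F^\circ}\beta^{n-1}.
\end{equation}
Granting this, let $t\to\infty$ in \eqref{eq:gain} and take the infimum over $\chi$. Since $v_j\leq p_j$, we get
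$$\nu(v)\geq\nu(p)\geq\nu(w)+c_1\cdots c_n\,b\int_{F^\circ}\beta^{n-1}.$$
Letting $c_j\to a_j/b$ then proves the proposition.

To prove \eqref{eq:claim}, choose $\varepsilon>0$ with $a_j-c_jb\geq2\varepsilon$ for all $j$. Let $F^\varepsilon$ be the set of points of $F^\circ$ at which $E$ is smooth and every $dd^cw_j-\nu_F(w_j)[F]$ has Lelong number less than $\varepsilon$. By Siu's theorem, $F^\varepsilon$ is Zariski open and dense in $F$.

Take a small neighbourhood $U$ of a point of $F^\varepsilon$, with a coordinate $\lambda$ such that $F\cap U=\{\lambda=0\}$ and $|\lambda|<1$. Write $w_j=\nu_F(w_j)\log|\lambda|+\phi_j$ with $\phi_j$ psh. By Skoda's integrability theorem we may assume that $e^{-2\phi_j/\varepsilon}\in L^1(U)$. We have $v_j\leq\nu_F(v_j)\log|\lambda|+O(1)$, and $g-b\log|\lambda|$ is smooth. Hence
$$w_j+c_jg-v_j\geq\phi_j-2\varepsilon\log|\lambda|-O(1).$$
After shrinking $U$, the right hand side is positive wherever $\phi_j>\varepsilon\log|\lambda|$. So at every point of $U\setminus(G\cup F)$ we have $|\lambda|^{-2}\leq e^{-2\phi_j/\varepsilon}$ for some $j$. Therefore
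\begin{equation}\label{eq:bad}
\int_{U\setminus G}|\lambda|^{-2}\,dV<\infty.
\end{equation}

On $U$ the function $g_t$ is smooth. With $\rho'$ and $\rho''$ evaluated at $g+t$,
$$(dd^cg_t)^n=(\rho')^n\beta^n+n(\rho')^{n-1}\rho''\,dg\wedge d^cg\wedge\beta^{n-1}.$$
This form is bounded by $C|\lambda|^{-2}dV$ uniformly in $t$, and it tends pointwise to $\beta^n$ outside $F$. By \eqref{eq:bad} and dominated convergence, $\one_{U\setminus G}(dd^cg_t)^n\to\one_{U\setminus G}\beta^n$.

On the other hand, let $\tilde\rho$ be the primitive of $(\rho')^n$ with $\tilde\rho(s)=s$ for $s\geq1$. Then $(dd^cg_t)^n=dd^c\big(\tilde\rho(g+t)-t\big)\wedge\beta^{n-1}$, and $\tilde\rho(g+t)-t$ decreases to $g$. So $(dd^cg_t)^n\to(b[F]+\beta)\wedge\beta^{n-1}$ weakly on $U$. Subtracting the two limits gives
$$\one_G(dd^cg_t)^n\longrightarrow b[F]\wedge\beta^{n-1}+\one_G\beta^n$$
weakly on an open neighbourhood of $F^\varepsilon$, on which we may assume $\chi=1$. The mass of an open set is lower semicontinuous under weak convergence of positive measures, so \eqref{eq:claim} follows.
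\end{proof}

We need an auxiliary psh function. The sheaf $(\pi\circ\mu)_*\mathcal H^{-1}$ is coherent of generic rank one, so $\mathcal H^{-1}$ has a nonzero section $\sigma$ near the connected set $E'$. It satisfies $dd^c\log|\sigma|=[\sigma=0]+\omega'$. The map $\mu$ is biholomorphic over the complement of an analytic set of codimension at least two, so psh functions near $E'$ descend to psh functions near $E$. Thus $\log|\sigma|=\mu^*g$, where $g$ is psh and $dd^cg\geq\omega$ for some Hermitian form $\omega$ on $X$. We fix this $g$ for the rest of the section.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $v_j\leq w_j+O(1)$ be weights on $X$. For $x\in E$, choose a function $\ell_x$ that is smooth on $X\setminus\{x\}$ and equals $\log|z-z(x)|$ in local coordinates near $x$. As $E$ is compact, we can arrange that $dd^c\ell_x\geq-C\omega$ with $C>0$ independent of $x$. Then $Cg+\ell_x$ is psh.

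Let $X''$ be a smooth modification dominating both $X'$ and the blow-up of $X$ at $x$. Let $F\subset X''$ be the strict transform of the exceptional $\PP^{n-1}$. The generic Lelong number along $F$ of the pull-back of a psh function is its Lelong number at $x$. Near a dense Zariski open set $F^\circ\subset F$, the pull-back of $dd^c(Cg+\ell_x)$ is $b[F]+\beta$. Here $b=1+C\nu_x(g)$, and $\beta$ is the sum of the pull-backs of $C\omega'$ and of the Fubini-Study form of $\PP^{n-1}$. In particular $\int_{F^\circ}\beta^{n-1}\geq1$. Proposition \ref{prop:div}, applied on $X''$, gives the inequality with
$$c=\big(1+C\max_{x\in E}\nu_x(g)\big)^{1-n}.$$

On $\C^n$, apply the proposition to $\log|z|$ on the blow-up of the origin. This gives $c=1$. Equality holds for $u_j=\log|z|$ and $u_j'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
(1) Only $D_3,\dots,D_n$ occur as factors in the sum in \eqref{eq:main}. So the first inequality follows from Lemma \ref{lem:key}(2).

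For the second, apply Lemma \ref{lem:key} with $k=2$, $R=T_2$, $\theta=-\theta_1$ and $\varphi=\psi_1$. Here $\theta+dd^c\varphi=[D_1]$ vanishes outside $E$. In the notations of Step 2 of the proof of Theorem \ref{thm:main}, parts (2) and (3) of the lemma give
$$0\leq\int(-\chi\theta_1+\psi_1dd^c\chi)\wedge T_2\wedge\Theta_2=\int(\tilde\theta_1-\theta_1)\wedge T_2\wedge\Theta_2.$$
The form $\tilde\theta_1-\theta_1$ is closed with compact support, so we may replace $T_2$ by $\theta_2$. By \eqref{eq:dual} the last integral is $(-1)^{n-1}D_1\cdots D_n$.

(2) Let $\varepsilon>0$, and take $f_j$ from Lemma \ref{lem:nef} for $\theta_j$. The function $\mu^*\psi_j+\varepsilon\log|\sigma|+f_j$ is psh near $E'$. It descends to a psh function $h_j=\psi_j+\varepsilon g+O(1)$ near $E$. Put $w_j=\max\{v_j,h_j\}$, where $v_j=\pi^*u_j$. This is a weight on $X$ with
$$v_j\leq w_j\leq\psi_j+O(1).$$
Its divisor is therefore $D_j$, and (1) gives $\nu(w)\geq(-1)^{n-1}D_1\cdots D_n$. For $x\in E$ we have $\nu_x(w_j)\leq\nu_x([D_j])+\varepsilon\nu_x(g)$ and $\nu_x(v_j)=\nu_x([D_j])+\nu_x(T_j)$. Theorem \ref{thm:comp} now yields
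$$\nu(v)\geq(-1)^{n-1}D_1\cdots D_n+c\prod_{j=1}^n\max\{\nu_x(T_j)-\varepsilon\nu_x(g),0\}.$$
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
Write $\U\OO_X=\OO_X(-D)\cdot\mathcal J$. The zero set of $\mathcal J$ lies in $E$ and has codimension at least two in $X$. So $\U\OO_X$ is invertible if and only if $\mathcal J=\OO_X$. The current $T$ attached to $\U$ satisfies $\nu_x(T)=\operatorname{ord}_x\mathcal J$.

The bundle $\OO_X(-D)$ is globally generated outside the zero set of $\mathcal J$. Hence $-D$ is nef when this set is finite, which is always the case for $n=2$. If $\mathcal J=\OO_X$, then moreover all $S_k$ vanish, and $e(\U)=(-1)^{n-1}D^n$. Conversely, suppose that $-D$ is nef and that this equality holds. Theorem \ref{thm:ineq}(2) gives $\nu_x(T)=0$ for all $x\in E$, so $\mathcal J=\OO_X$.
\end{proof}

\section{Multiplicities and self-intersection numbers of exceptional divisors}\label{sec:ex}

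In this section we prove Theorems \ref{thm:counter} and \ref{thm:sign}. In the first example, a base point contributes $+1$ to the sum in \eqref{eq:main} and a flopped curve contributes $-1$. The equation is chosen so that the flopped curve stays inside the exceptional hypersurface.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The critical points of the defining function satisfy
$$a=0,\qquad b(3b+2zw)=0,\qquad b^2w+7z^6=b^2z+7w^6=0.$$
If $b=0$, the point is the origin. Otherwise $zw\neq0$, $4w^3=-63z^4$ and $4z^3=-63w^4$, so that $zw=(4/63)^2$. Thus the origin is an isolated singularity of the hypersurface $Z$. In particular $(Z,0)$ is normal. Its multiplicity is $2$.

\emph{Step 1. A weighted blow-up.} Let $\C^*$ act on $(\C^4\setminus\{0\})\times\C$, with coordinates $(a,b,z,w,t)$, by the weights $(3,2,1,1,-1)$. The quotient maps to $\C^4$ by $(t^3a,t^2b,tz,tw)$, and the strict transform of $Z$ is
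$$X_0=\{a^2-b^2(b+zw)=t(z^7+w^7)\}.$$
Its exceptional divisor $E_0=\{t=0\}$ is the reduced and irreducible sextic $a^2=b^2(b+zw)$ in $\PP=\PP(3,2,1,1)$. It avoids the two singular points of $\PP$. So $E_0$ is Cartier with normal bundle $\OO(-1)$, and $E_0^3=6/(3\cdot2)=1$.

The singular locus of $E_0$ is the curve $C=\{a=b=t=0\}\cong\PP^1$. We have $E_0\cdot C=-1$, and $E_0$ has multiplicity $2$ along $C$. The threefold $X_0$ is smooth except at the seven points $x_1,\dots,x_7$ of $C$ where $z^7+w^7=0$.

In the chart $w=1$, choose a branch of $\sqrt{b+z}$ near $x_i$, and let $r_i$ be its value at $x_i$. The numbers $r_i^2=z(x_i)$ are distinct and nonzero. In the local coordinates $\xi_\pm=a\pm b\sqrt{b+z}$, $\tau=z^7+1$ and $t$, the equation of $X_0$ is $\xi_+\xi_-=t\tau$.

\emph{Step 2. A small resolution.} Let $X_1\to X_0$ be obtained by blowing up the ideal $(\xi_+,\tau)$ near each $x_i$. Then $X_1$ is smooth and no divisor is contracted. Hence the pull-back $E_1$ of $E_0$ is reduced and irreducible, it is the whole fibre over $0$, and $E_1^3=1$. Let $C_1\cong C$ be the strict transform of $C$. We claim that
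$$N_{C_1/X_1}\cong\OO(-1)\oplus\OO(-1).$$

The projection $X_1\to\PP$ induces a map $N_{C_1/X_1}\to N_{C/\PP}=\OO(3)\oplus\OO(2)$. It is an isomorphism away from the $x_i$. Near the point of $C_1$ over $x_i$, the manifold $X_1$ has coordinates $(\tau,\alpha,\xi_-)$, with $\xi_+=\alpha\tau$, $t=\alpha\xi_-$ and $C_1=\{\alpha=\xi_-=0\}$. So $N_{C_1/X_1}$ is the subsheaf of those sections whose $\xi_+$-component vanishes at every $x_i$. Its degree is $5-7=-2$.

A global section of this subsheaf is a pair of polynomials $a(z),b(z)$, of degrees at most $3$ and $2$, with $a(r_i^2)+r_ib(r_i^2)=0$ for all $i$. The polynomial $a(r^2)+rb(r^2)$ then has degree at most $6$ and seven distinct roots. Hence $a=b=0$. A rank two bundle on $\PP^1$ of degree $-2$ without nonzero sections is $\OO(-1)\oplus\OO(-1)$, which proves the claim.

\emph{Step 3. A flop.} Let $p:\hat X\to X_1$ be the blow-up along $C_1$. Its exceptional divisor is $Q\cong\PP^1\times\PP^1$, with normal bundle $\OO(-1,-1)$. By the Fujiki-Nakano criterion \cite{FN}, the other ruling of $Q$ is contracted by a map $q:\hat X\to X$ onto a manifold. The map $\hat X\to Z$ is constant on $Q$, so it descends to a desingularization $\pi:X\to Z$. This map is biholomorphic over $Z\setminus\{0\}$.

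Write $p^*E_1=\hat E+2Q$, and put $E=q(\hat E)$. A fibre $l$ of $q|_Q$ is mapped isomorphically onto $C_1$ by $p$, and $Q\cdot l=-1$. Hence $\hat E\cdot l=-1+2=1$. Since $q^*E\cdot l=0$, we get
$$q^*E=\hat E+Q=p^*E_1-Q.$$
In particular $q(Q)\subset E$, so $\pi^{-1}(0)=E$ is an irreducible hypersurface. We have $(p^*E_1)^2\cdot Q=0$, $p^*E_1\cdot Q^2=-E_1\cdot C_1=1$ and $Q^3=2$. Therefore
$$E^3=1+3-2=2=\mult(Z,0).$$

Finally, the point $(1,1,0,0,0)\in E_0$ does not lie on $C$, so $X$ and $X_0$ agree near it. There $(z,w,t)$ are local coordinates, $E=\{t=0\}$, and
$$\M\OO_X=(t^3a,t^2b,tz,tw)=t\cdot(t,z,w).$$
This ideal vanishes to order $1$ along $E$ and is not invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
(1) For a general linear combination $f$ of generators of $\U$, we have $\operatorname{div}(\pi^*f)=D+H$, where $H$ is effective and has no component in $E$. The divisor $H$ meets $E=\supp D$, because $\pi$ is proper and $y$ is not isolated in $\{f=0\}$. Since $D+H$ is principal,
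$$(-1)^{n-1}D^n=(-1)^nH\cdot D^{n-1}.$$
For $n=2$ this is $H\cdot D>0$.

For $n=3$, write $H=\sum_im_iH_i$, keeping only the components that meet $E$. Let $\Delta_i$ be the pull-back of $D$ to a resolution of the surface $H_i$. It is a nonzero divisor supported on the exceptional curves of a resolution of $\pi(H_i)$. The intersection form on such curves is negative definite \cite{Gr}. Hence $D^3=-\sum_im_i\Delta_i^2>0$.

(2) Let $X_1$ be the blow-up of $0\in\C^n$, with exceptional divisor $P=\PP^{n-1}$, and put
$$V=\{z_{d+2}=\dots=z_n=0\}\cong\PP^d\subset P.$$
Choose a smooth subvariety $W\subset P$ of codimension $d$ in $P$ and of degree $m$, meeting $V$ transversally in $m$ points. For instance, take a general hypersurface of degree $m$ in a general linear subspace of codimension $d-1$. Since $\dim W=n-1-d\geq1$, we have $W\not\subset V$.

Let $X_2$ be the blow-up of $X_1$ along $W$, with exceptional divisor $F$. Let $\tilde V\subset\tilde P$ be the strict transforms of $V\subset P$. Finally, let $X$ be the blow-up of $X_2$ along $\tilde V$, with exceptional divisor $G$.

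We have $\U\OO_{X_1}=\OO_{X_1}(-P)\cdot\mathcal J$, where $\mathcal J$ has zero set $V$. In the chart where $z_1$ defines $P$,
$$\mathcal J=(z_1^{q-1},z_{d+2}/z_1,\dots,z_n/z_1),$$
so $\mathcal J$ vanishes to order $1$ along $V$. Hence $D=P^*+G$, where $P^*$ is the total transform of $P$ on $X$.

Let $h$ denote $c_1(\OO_{X_1}(-P))$ and its pull-backs. By transversality, $N_{\tilde V/\tilde P}$ is the pull-back of $N_{V/P}=\OO(1)^{\oplus(n-1-d)}$. The class of $\tilde P$ in $X_2$ is $-h-F$. Thus $N=N_{\tilde V/X_2}$ has total Chern class
$$c(N)=(1+h)^{n-1-d}(1-h-F).$$
The direct image of $\sum_{k\geq1}(-1)^{k-1}G^k$ is $c(N)^{-1}\cap[\tilde V]$ \cite[\S4.2]{Ful}, and $(-1)^{n-1}P^n=1$. Therefore
$$(-1)^{n-1}D^n=1+\sum_{k=1}^n\binom nk(-1)^{k-1}h^{n-k}G^k=1+\int_{\tilde V}\frac{(1+h)^{d+1}}{1-h-F}.$$
The manifold $\tilde V$ is the blow-up of $\PP^d$ at $m$ points, with exceptional divisor $F|_{\tilde V}$. On it we have $h^d=1$, $hF=0$ and $F^d=(-1)^{d-1}m$. We conclude that
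$$(-1)^{n-1}D^n=1+\sum_{i=0}^d\binom{d+1}{i}+(-1)^{d-1}m=2^{d+1}+(-1)^{d-1}m,$$
which is the asserted value.
\end{proof}

\end{document}
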